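\documentclass{amsart}
\usepackage{amssymb,enumitem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\om}{\omega}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Nielsen realization on symplectic rational surfaces]{Nielsen realization for symplectic mapping class groups of rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D35; Secondary 57S25, 14J26, 20F36}
\keywords{symplectic mapping class group, Nielsen realization, del Pezzo surface, Dehn twist}

\begin{abstract}
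Let $(X,\om)$ be the symplectic blow-up of $\CP^2$ at $k$ balls of equal capacity, and assume $c_1\cdot[\om]>0$. We decide whether the projection $\Symp(X,\om)\to\pi_0\Symp(X,\om)$ has a section in every case but one, the monotone cubic surface. There is no section for the monotone del Pezzo surfaces of degrees one and two, and none for the non-monotone forms with $k\geq5$. We also find Dehn twists of order two that are not isotopic to any symplectic involution, although their action on homology comes from a smooth involution. The proofs use invariant $J$-holomorphic spheres, the fixed sets of involutions, Thurston's stability theorem, and theorems of Castel and of Franks and Handel on surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\om)$ be a closed symplectic manifold, and let
\[\pi:\Symp(X,\om)\longrightarrow\G(X,\om):=\pi_0\Symp(X,\om)\]
be the projection onto its symplectic mapping class group. A subgroup of $\G(X,\om)$ is \emph{realized} if $\pi$ has a homomorphic section over it. The Nielsen realization problem asks which subgroups are realized and, in particular, whether $\pi$ itself splits. Our aim is to answer the last question for blow-ups of $\CP^2$ at balls of equal size. This family contains every closed monotone symplectic $4$-manifold other than $S^2\times S^2$.

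For surfaces of large genus, the absence of a section is due to Morita~\cite{Mo}, with later improvements by Markovi\'c~\cite{Ma}, Franks and Handel~\cite{FH}, and Salter and Tshishiku~\cite{ST}. In dimension four, the smooth problem has been studied for K3 surfaces by Baraglia and Konno~\cite{BK} and by Farb and Looijenga~\cite{FL}, and for del Pezzo surfaces by Lee~\cite{Lee}. Finite symplectic actions on rational surfaces were analyzed by Chen, Li and Wu~\cite{CLW}. We know of no earlier work showing that $\pi$ fails to split for a symplectic rational surface. In the opposite direction, the known computations of $\G(X,\om)$ yield a section for all del Pezzo surfaces of degree at least four, see Proposition~\ref{prop:sections}.

The main difficulty lies in the monotone case. There, squared Dehn twists are non-trivial~\cite{Se}, so a section would not give an action of the finite Weyl group, and the smooth obstructions do not apply. It would give an action of an infinite group, which need not preserve any almost complex structure. We get around this by locating an involution in the center of a large subgroup of $\G(X,\om)$, and by studying the action of its centralizer on the fixed set. This requires no computation of $\G(X,\om)$.

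\section{Overview of the argument}

\subsection{Equal blow-ups}
Let $X_k=\CP^2\#k\overline{\CP^2}$, with the standard basis $H,E_1,\ldots,E_k$ of its second homology, which we identify with cohomology. Let $\om_c$ be the form obtained by blowing up $k$ disjoint balls of capacity $c$ in $\CP^2$, where a line has area $1$. Thus
\[[\om_c]=H-c\sum E_i,\qquad c_1=3H-\sum E_i.\]
The form is unique up to symplectomorphism~\cite{McD}. We always assume that it exists and that $c_1\cdot[\om_c]=3-kc$ is positive. For $k\leq 9$ positivity is automatic. When $c=1/3$ and $k\leq8$, we get the monotone del Pezzo surface of degree $9-k$.

\begin{thm}\label{thm:main}
The projection $\pi:\Symp(X_k,\om_c)\to\G(X_k,\om_c)$ has no section in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $c=1/3$ and $k\in\{7,8\}$;
\item $c\neq1/3$ and $k\geq5$.
\end{enumerate}
\end{thm}

Together with the cases where a section is known to exist, this gives the following classification.

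\begin{cor}\label{cor:classification}
Suppose $kc<3$ and $(k,c)\neq(6,1/3)$. Then $\pi$ has a section if, and only if, $k\leq4$ or $(k,c)=(5,1/3)$. For a closed monotone symplectic $4$-manifold other than the cubic surface, $\pi$ has a section if, and only if, $c_1^2\geq4$.
\end{cor}

\subsection{Non-monotone forms}
When $c\neq1/3$, the group $\G(X_k,\om_c)$ is the symmetric group $S_k$. A section is then a finite group action, and it preserves a compatible almost complex structure. The weights of the action along an invariant exceptional sphere give part (b) of Theorem~\ref{thm:main}. The same method shows that realization can fail for a single Dehn twist.

\begin{thm}\label{thm:twist}
Let $k\geq7$ and $\frac1{k-3}\leq c<\min\{\frac13,\frac3k\}$. The Dehn twist along a Lagrangian sphere in class $E_1-E_2$ has order two in $\G(X_k,\om_c)$. It is not symplectically isotopic to any symplectic involution. Its action on homology is nevertheless induced by a smooth involution of $X_k$.
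\end{thm}

Both statements are proved in Section~\ref{section:finite}.

\subsection{Monotone forms}
For $k=7,8$, let $A_k$ be the Artin group of type $E_k$, with generators $\sigma_1,\ldots,\sigma_k$. We number the Dynkin diagram so that $1,3,4,5,\ldots,k$ is a chain and $2$ is joined to $4$. In Section~\ref{section:monodromy} we construct a homomorphism
\[\mu:A_k\longrightarrow\G(X_k,\om_{1/3})\]
and a central element $\delta\in A_k$ such that $\mu(\delta)$ is the class of the Geiser involution ($k=7$) or of the Bertini involution ($k=8$). If $s$ were a section of $\pi$, then $\rho=s\circ\mu$ would contradict the following statement.

\begin{thm}\label{thm:artin}
Let $k\in\{7,8\}$. There is no homomorphism $\rho:A_k\to\Symp(X_k,\om_{1/3})$ that induces the same action on homology as $\mu$ and satisfies $\rho(\delta)^2=\id$.
\end{thm}

The group $\rho(A_k)$ preserves the fixed set of the involution $\rho(\delta)$. For $k=8$ this set has exactly one isolated point. For $k=7$ it is a surface of genus three, on which we find a point fixed by a braid subgroup. In both cases, Thurston's stability theorem gives a contradiction. The use of this theorem, and of a central involution, to obstruct sections goes back to the work on surfaces in~\cite{FH} and~\cite{ST}.

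\subsection{Remaining cases}
We are not able to decide the case $(k,c)=(6,1/3)$, and we do not treat the range $kc\geq3$. See Section~\ref{section:remaining}.

\section{Finite actions and invariant exceptional spheres}\label{section:finite}

\subsection{Fixed sets of symplectic involutions}
A finite group of symplectomorphisms preserves some compatible almost complex structure $J$. The fixed set of an involution $g$ in this group consists of isolated points and of disjoint embedded surfaces. These surfaces are $J$-holomorphic, since their tangent planes are the $+1$ eigenspaces of the complex linear map $dg$ (compare~\cite{CK}). Let $\Sigma$ be their union. On $X_k$, the Lefschetz formula, the $G$-signature theorem~\cite{AS} and the adjunction formula read
\begin{align}
\chi(\Fix g)&=2+\tr(g|H^2),\label{eq:lefschetz}\\
\Sigma\cdot\Sigma&=\tr(g|H^+)-\tr(g|H^-),\label{eq:signature}\\
\chi(\Sigma)&=c_1\cdot\Sigma-\Sigma\cdot\Sigma.\label{eq:adjunction}
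\end{align}
Here $H^2(X_k;\R)=H^+\oplus H^-$ is an invariant orthogonal splitting into a positive and a negative definite subspace.

The next lemma is the order two case of the usual weight formula, see~\cite{Ka}.

\begin{lemma}\label{lemma:weights}
Let an involution act on a complex line bundle of degree $e$ over $S^2$, covering a half-turn. The product of its eigenvalues over the two fixed points is $(-1)^e$.
\end{lemma}
\begin{proof}
Suppose the eigenvalues agree. After multiplying the action by a sign, both are $1$. The bundle then descends to the quotient sphere, so $e$ is even. If they differ, tensor with the tautological bundle, on which $\operatorname{diag}(1,-1)$ has different eigenvalues, and apply the first case.
\end{proof}

We use the following fact from~\cite[Lemma~1.2]{Pi}. For $k\geq2$ and for every compatible $J$, each exceptional class of minimal area is represented by an embedded $J$-holomorphic sphere. This sphere is unique by positivity of intersections.

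\begin{lemma}\label{lemma:tetrahedral}
Let $k\geq2$. The alternating group on four letters cannot act faithfully and symplectically on $(X_k,\om_c)$ while fixing an exceptional class of minimal area.
\end{lemma}
\begin{proof}
Choose an invariant $J$. The $J$-holomorphic sphere $S$ in the given class is invariant. The subgroup fixing $S$ pointwise acts faithfully on a normal line, so it is a cyclic normal subgroup, hence trivial. The Klein four-subgroup therefore acts faithfully and holomorphically on $S$. Let $g,h$ be two of its involutions. Then $g$ is a half-turn of $S$, and $h$ exchanges its two fixed points. Since $h$ commutes with $g$, the eigenvalues of $g$ on the two normal lines are equal. This contradicts Lemma~\ref{lemma:weights}, as $S\cdot S=-1$.
\end{proof}

\subsection{The mapping class group for $c\neq1/3$}

\begin{lemma}\label{lemma:symmetric}
If $c\neq1/3$, the action on homology identifies $\G(X_k,\om_c)$ with the group $S_k$ of permutations of $E_1,\ldots,E_k$.
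\end{lemma}
\begin{proof}
A symplectomorphism fixes $c_1$ and $[\om_c]$, hence $H$ and $\sum E_i$. It therefore permutes the $E_i$. All permutations occur, because the space of embeddings of $k$ ordered balls of capacity $c$ is connected~\cite{McD}.

The classes of square $-2$ orthogonal to $c_1$ and to $[\om_c]$ are the $E_i-E_j$, so the root system of Lagrangian spheres is of type $A$. Li, Li and Wu~\cite{LLW22} prove that, on a rational surface of type $A$ with $c_1\cdot[\om]>0$, the group of homologically trivial symplectomorphisms is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
An exceptional class $dH-\sum m_iE_i$ satisfies $d\geq0$ and $3d-\sum m_i=1$. Its area is thus
\[c+d(1-3c).\]
If $c<1/3$, the classes of minimal area are the $E_i$, and we choose $E_k$. If $c>1/3$, then $k\leq8$ and the area is minimal when $d$ is maximal. From the classical list of exceptional classes~\cite[Chapter~8]{Do} we choose
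\[2H-\sum_{i\leq5}E_i\ \ (k=5,6),\qquad 3H-\sum_{i\leq6}E_i-2E_7\ \ (k=7),\qquad 6H-2\sum_{i\leq7}E_i-3E_8\ \ (k=8).\]
In each case the chosen class is fixed by all permutations of $E_1,\ldots,E_4$. By Lemmas~\ref{lemma:tetrahedral} and~\ref{lemma:symmetric}, the group of even permutations of these four classes is not realized.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
The twist acts on homology by exchanging $E_1$ and $E_2$, so it has order two by Lemma~\ref{lemma:symmetric}. To obtain a smooth involution with this action, take a linear involution of $\CP^2$, and blow up one free orbit and $k-2$ points of the fixed line.

Suppose $g$ is a symplectic involution with the same action on homology, and choose an invariant $J$. As $c<1/3$, the classes $E_i$ are represented by $J$-holomorphic spheres $C_i$, which are pairwise disjoint. The involution exchanges $C_1$ and $C_2$, so these two spheres contain no fixed point. It preserves each $C_i$ with $i\geq3$. Write $\{3,\ldots,k\}=P\sqcup I$, where $P$ indexes the spheres that are fixed pointwise.

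For $i\in I$, Lemma~\ref{lemma:weights} shows that $C_i$ contains one isolated fixed point of $g$, and that it meets a fixed surface transversely at its other fixed point. Let $\Sigma'$ be the union of the fixed surfaces other than the $C_j$, $j\in P$. Then
\[[\Sigma']=dH-\sum_{i\in I}E_i\]
for some integer $d$. Formula~\eqref{eq:signature} gives $d^2-|I|-|P|=1-(k-2)$, that is, $d^2=1$. Hence $\Sigma'$ is non-empty. It has positive area, so $d=1$, and~\eqref{eq:adjunction} gives $\chi(\Sigma')=2$.

By~\eqref{eq:lefschetz}, we have $\chi(\Fix g)=k+1$. The number of isolated fixed points is therefore $k-1-2|P|$. This number is at least $|I|=k-2-|P|$, so $|P|\leq1$. The area of $\Sigma'$ is then
\[1-c|I|\leq1-c(k-3)\leq0,\]
which is absurd.
\end{proof}

\section{Monodromy of del Pezzo surfaces of degrees one and two}\label{section:monodromy}

We compactify the semiuniversal deformations of the singularities $E_7$ and $E_8$ in the standard way. For $k=7$, let $Y_t\subset\mathbb{P}(1,1,1,2)$, with coordinates $(u,v,z,w)$, be the surface
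\[w^2=u^3z+uv^3+t_2v^4+t_6v^3z+t_8uvz^2+t_{10}v^2z^2+t_{12}uz^3+t_{14}vz^3+t_{18}z^4.\]
For $k=8$, let $Y_t\subset\mathbb{P}(2,1,1,3)$, with coordinates $(u,v,z,w)$, be the surface
\begin{multline*}
w^2=u^3+v^5z+u(t_2v^3z+t_8v^2z^2+t_{14}vz^3+t_{20}z^4)\\
+t_{12}v^3z^3+t_{18}v^2z^4+t_{24}vz^5+t_{30}z^6.
\end{multline*}
In both cases $Y_t$ is smooth along the anticanonical curve $z=0$, and the affine surfaces $z=1$ form the semiuniversal deformation of $E_k$. Let $T\subset\C^k$ be the complement of the discriminant. For $t\in T$, the surface $Y_t$ is a del Pezzo surface of degree $9-k$.

By the theorems of Arnold and Brieskorn~\cite{Br,AGV}, we have $\pi_1(T)\cong A_k$. The generator $\sigma_i$ acts on $H_2(Y_t)$ by the reflection
\[s_i(x)=x+(x\cdot\alpha_i)\alpha_i\]
in a vanishing cycle $\alpha_i\in c_1^\perp$. Here $\alpha_i\cdot\alpha_i=-2$, and for $i\neq j$ the number $\alpha_i\cdot\alpha_j$ is $1$ or $0$ according to whether the nodes $i$ and $j$ are joined or not.

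Embed the weighted projective space in a projective space by monomials, and restrict the Fubini--Study form. Each $Y_t$, $t\in T$, becomes a monotone symplectic manifold, which after rescaling is symplectomorphic to $(X_k,\om_{1/3})$~\cite{McD}. Symplectic parallel transport defines the homomorphism $\mu:A_k\to\G(X_k,\om_{1/3})$.

\begin{lemma}\label{lemma:delta}
There is a central element $\delta\in A_k$ such that $\mu(\delta)^2=1$, and such that $\mu(\delta)$ fixes $c_1$ and acts as $-1$ on $c_1^\perp$.
\end{lemma}
\begin{proof}
The circle acts on the family by $t_j\mapsto\lambda^jt_j$ and
\[(u,v,z,w)\mapsto\begin{cases}(\lambda^6u,\lambda^4v,z,\lambda^9w)&\text{if }k=7,\\ (\lambda^{10}u,\lambda^6v,z,\lambda^{15}w)&\text{if }k=8.\end{cases}\]
This action preserves the symplectic forms of the fibers. All indices $j$ are even, so $S^1/\{\pm1\}$ acts on $T$. Let $\delta$ be the class of an orbit of this group. As the orbit of a circle action, it is central in $\pi_1(T)$.

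Along the orbit, parallel transport is symplectically isotopic to the circle action. Hence $\mu(\delta)$ is the class of the map given by $\lambda=-1$, which is the involution $w\mapsto-w$. The quotient by this involution is $\CP^2$ or $\mathbb{P}(1,1,2)$, and has $b_2=1$. The invariant cohomology is therefore spanned by $c_1$.
\end{proof}

Thus Theorem~\ref{thm:main}(a) follows from Theorem~\ref{thm:artin}.

\section{The centralizer of the involution}

From now on, until the end of Section~\ref{section:degree2}, we suppose that $\rho$ is a homomorphism as in Theorem~\ref{thm:artin}. We put $X=X_k$ and $\beta=\rho(\delta)$. Then $\beta$ is a symplectic involution that commutes with $\rho(A_k)$. We do not assume that it is conjugate to the holomorphic involution.

\subsection{The fixed set}

\begin{lemma}\label{lemma:fixed}
If $k=8$, the fixed set of $\beta$ consists of a surface of genus four and of one point. If $k=7$, it is a connected surface of genus three.
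\end{lemma}
\begin{proof}
The class of a fixed surface is $\beta$-invariant and has positive area, so it is a positive multiple of $c_1$. Since $c_1^2>0$, two such surfaces cannot be disjoint. Formula~\eqref{eq:signature} gives $\Sigma\cdot\Sigma=1+k$. Hence there is exactly one fixed surface, in a class $nc_1$ with $n^2(9-k)=1+k$. So $n=3$ for $k=8$, and $n=2$ for $k=7$.

By~\eqref{eq:adjunction}, $\chi(\Sigma)$ equals $-6$ and $-4$, respectively. By~\eqref{eq:lefschetz}, $\chi(\Fix\beta)=3-k$ equals $-5$ and $-4$, respectively. The difference is the number of isolated fixed points.
\end{proof}

\subsection{A perfect subgroup}
The nodes $1,3,4,2$ form a chain. They define a homomorphism from the braid group $B_5$ to $A_k$, and we let $B_5$ act on $X$ through $\rho$. Its commutator subgroup $N$ is finitely generated and perfect~\cite{GL}.

\begin{thm}[Thurston~\cite{Th}]\label{thm:thurston}
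Let a finitely generated group with no non-trivial homomorphism to $\R$ act by $C^1$ diffeomorphisms on a connected manifold. If it fixes a point and acts trivially on the tangent space at that point, then it acts trivially.
\end{thm}

\begin{cor}\label{cor:nofixed}
There is no point $x\in X$ that is fixed by $N$ and such that $N$ acts trivially on $T_xX$.
\end{cor}
\begin{proof}
Otherwise $N$ would act trivially on $X$. But $\sigma_1\sigma_3^{-1}$ lies in $N$ and acts on homology as $s_1s_3$, which has order three.
\end{proof}

\begin{lemma}\label{lemma:gl2}
Every complex representation of $B_5$ of dimension at most two is trivial on $N$.
\end{lemma}
\begin{proof}
We may assume that the dimension is two. Let $\tau_1,\ldots,\tau_4$ be the images of the standard generators. They are conjugate, so if $\tau_1$ is a scalar they are all equal. If not, the centralizer of $\tau_1$ is abelian and contains $\tau_3$ and $\tau_4$. Two commuting elements that satisfy the braid relation are equal, so $\tau_3=\tau_4$. Then $\tau_2$ commutes with $\tau_3$, so $\tau_2=\tau_3$. In the same way, $\tau_1=\tau_2$.
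\end{proof}

\subsection{Del Pezzo surfaces of degree one}

\begin{proof}[Proof of Theorem~\ref{thm:artin} for $k=8$]
The group $\rho(A_8)$ fixes the unique isolated fixed point $p$ of $\beta$. It therefore acts on the four-dimensional space $V=T_pX\otimes\C$. We claim that $N$ acts trivially on $V$.

If $\sigma_8$ acts as a scalar, then all generators act by the same scalar and the claim holds. Otherwise, an eigenspace of $\sigma_8$ is a proper subspace invariant under $\sigma_1,\ldots,\sigma_6$. So $V$ has a filtration, invariant under these six generators, with quotients of dimension at most three.

Consider one of these quotients. If $\sigma_6$ acts on it as a scalar, then $N$ acts trivially on it. If not, an eigenspace of $\sigma_6$ is a proper subspace invariant under $\sigma_1,\ldots,\sigma_4$. Both this subspace and the corresponding quotient have dimension at most two, so $N$ acts trivially on them by Lemma~\ref{lemma:gl2}.

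We conclude that $N$ acts on $V$ through a group of unipotent triangular matrices. Since $N$ is perfect, the claim follows. This contradicts Corollary~\ref{cor:nofixed}.
\end{proof}

\section{Del Pezzo surfaces of degree two}\label{section:degree2}

In this section $k=7$, and $\Sigma$ is the fixed surface of $\beta$. The group $\rho(A_7)$ preserves $\Sigma$ and its orientation. We obtain a homomorphism $m:A_7\to\Mod(\Sigma)$ to the mapping class group of $\Sigma$. Put
\[f=\sigma_6\sigma_7^{-1}.\]

\subsection{The mapping classes induced on the fixed surface}
The following argument uses Smith theory in the manner of Edmonds~\cite{Ed}.

\begin{lemma}\label{lemma:smith}
The element $f$ acts non-trivially on $H^1(\Sigma;\Z/2)$.
\end{lemma}
\begin{proof}
Let $L=c_1^\perp\subset H^2(X;\Z)$. This lattice has rank $7$ and discriminant $2$. The map $1-\beta$ is twice the orthogonal projection to $L\otimes\R$. As $H^2(X;\Z)$ is unimodular, the image of this projection is the dual lattice $L^*$. Therefore
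\[Q:=H^3\big(\langle\beta\rangle;H^2(X;\Z)\big)=\ker(1+\beta)/\operatorname{im}(1-\beta)=L/2L^*\]
has order $2^6$.

Consider integral equivariant cohomology with respect to $\langle\beta\rangle$. The action is free away from $\Sigma$, and the quotient has dimension four. Hence restriction is an isomorphism
\[H^5_{\langle\beta\rangle}(X)\cong H^5_{\langle\beta\rangle}(\Sigma)=H^1(\Sigma;\Z/2).\]
In the Serre spectral sequence for the left-hand side, the only non-zero term of total degree five is $E_2^{3,2}=Q$. So $H^1(\Sigma;\Z/2)$ is a subquotient of $Q$. Both groups have order $2^6$, so they are isomorphic. All these identifications are natural for homeomorphisms that commute with $\beta$.

Finally, $f$ acts on $L$ as $s_6s_7$, which sends $\alpha_6$ to $\alpha_7$. Since $(\alpha_7-\alpha_6)\cdot\alpha_6=3$ is odd, $\alpha_7-\alpha_6$ does not lie in $2L^*$. Thus $f$ acts non-trivially on $Q$.
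\end{proof}

\begin{thm}[Castel~\cite{Ca}]\label{thm:castel}
Let $n\geq6$, and let $\Sigma$ be a closed oriented surface of genus at most $n/2$. A homomorphism $B_n\to\Mod(\Sigma)$ either has cyclic image, or sends the standard generators to elements $T_{c_i}^{\epsilon}\varphi$. In the second case $\epsilon=\pm1$, the $T_{c_i}$ are the Dehn twists along a chain of simple closed curves in which consecutive curves meet once, and $\varphi$ commutes with all the $T_{c_i}$.
\end{thm}

Apply this theorem to the homomorphism $B_7\to\Mod(\Sigma)$ given by the chain $1,3,4,5,6,7$. Its image is not cyclic, because $\sigma_6$ and $\sigma_7$ are conjugate in $B_7$ and $m(f)\neq1$ by Lemma~\ref{lemma:smith}. Hence
\[m(\sigma_6)=T_a^\epsilon\varphi,\qquad m(\sigma_7)=T_b^\epsilon\varphi,\qquad m(f)=T_a^{\epsilon}T_b^{-\epsilon},\]
where $a$ and $b$ meet once. Let $S$ be the one-holed torus filled by $a$ and $b$. The class $m(f)$ is supported in $S$. It acts on $H_1(S)$ by a matrix of trace $3$, so it is pseudo-Anosov on $S$.

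\begin{lemma}\label{lemma:twisted}
There is a homomorphism $\psi:B_5\to\Symp(X,\om_{1/3})$ with the following properties.
\begin{enumerate}
\item It agrees with $\rho$ on $N$.
\item Its image commutes with $\beta$ and with $\rho(f)$.
\item Every element of its image preserves $S$ up to isotopy in $\Sigma$, and induces the trivial outer automorphism of $\pi_1(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $\varphi$ preserves $a$ and $b$, hence $S$. It acts on $H_1(S)$ by a matrix of $\mathrm{SL}_2(\Z)$ that commutes with $T_a$ and $T_b$, that is, by $\pm I$.

For $i\leq4$, the generator $\sigma_i$ commutes with $\sigma_6$ and $\sigma_7$. So $m(\sigma_i)$ preserves $S$, which is the only pseudo-Anosov component of $m(f)$. Its matrix on $H_1(S)$ commutes with $T_a$ and $T_b$, and so is $\pm I$. The braid relations show that the sign does not depend on $i$.

The element $\zeta=(\sigma_6\sigma_7)^3$ commutes with $\sigma_6$, $\sigma_7$ and $\sigma_1,\ldots,\sigma_4$, and acts on $H_1(S)$ as $-I$. We can thus choose $e\in\{0,1\}$ so that $\sigma_i\zeta^e$ acts trivially on $H_1(S)$ for all $i\leq4$. Set $\psi(\sigma_i)=\rho(\sigma_i\zeta^e)$. This defines a homomorphism satisfying (1) and (2). Property (3) holds because an automorphism of a free group of rank two that acts trivially on homology is inner.
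\end{proof}

\subsection{A global fixed point}
Give $\Sigma$ a hyperbolic metric for which $S$ has geodesic boundary. Let $D$ be the closed disk obtained by adding the circle at infinity to the universal cover. Lifts of homeomorphisms extend to $D$. Choose a component $\widetilde S$ of the preimage of $S$. Let $\Pi\cong\pi_1(S)$ be its stabilizer in the deck group, and let $\Lambda\subset\partial D$ be the limit set of $\Pi$.

\begin{thm}[Franks--Handel~\cite{FH}]\label{thm:FH}
Let $K$ be a group of orientation-preserving homeomorphisms of $D$, and let $F$ be a central element of $K$. Suppose that $\Fix(F)\cap\partial D$ is a finite set with more than two elements, each of which is attracting or repelling for $F:D\to D$. If $K$ fixes this set pointwise, then $K$ has a global fixed point in the interior of $D$.
\end{thm}

The next lemma is standard Nielsen--Thurston theory. We include the argument for completeness.

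\begin{lemma}\label{lemma:lift}
Some positive power of $\rho(f)|_\Sigma$ has a lift $F$ that normalizes $\Pi$ and has exactly four fixed points on $\partial D$. These points lie in $\Lambda$, and each is attracting or repelling for $F:D\to D$.
\end{lemma}
\begin{proof}
Choose a representative $\theta$ of $m(f)$ that preserves $S$ and whose restriction to the interior of $S$ is a hyperbolic linear map of $T^2\setminus\{0\}$. Its eigenvalues are positive. Let $q\neq0$ be a periodic point, of period $r$. Let $\tilde\theta$ be the lift of $\theta^r$ that fixes a point $\tilde q\in\widetilde S$ over $q$. It preserves $\widetilde S$ and normalizes $\Pi$.

The natural map $\widetilde S\to\R^2$ sends boundary components to lattice points. It intertwines $\tilde\theta$ with an affine hyperbolic map whose only fixed point is not a lattice point. Hence $\tilde\theta$ preserves no boundary component of $\widetilde S$, and so no component of $\partial D\setminus\Lambda$. Its fixed points on $\partial D$ therefore lie in $\Lambda$. Since $\theta$ is pseudo-Anosov on $S$, they are the endpoints of the four separatrices issuing from $\tilde q$, see~\cite{CB,HT}.

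Suppose $\tilde\theta$ commutes with a non-trivial deck transformation $\gamma$. The endpoints of the axis of $\gamma$ are fixed, so they lie in $\Lambda$ and $\gamma\in\Pi$. A pseudo-Anosov map fixes only peripheral conjugacy classes. The axis is then a boundary component of $\widetilde S$ preserved by $\tilde\theta$, which we have excluded.

Let $F$ be the lift of $\rho(f)^r|_\Sigma$ that agrees with $\tilde\theta$ on $\partial D$. It commutes with no non-trivial deck transformation. By Nielsen's lemma~\cite[\S3]{HT}, each boundary fixed point of such a lift is attracting or repelling on the closed disk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:artin} for $k=7$]
Let $g\in\psi(B_5)$. By Lemma~\ref{lemma:twisted}(3), the restriction $g|_\Sigma$ has a lift $\tilde g$ that commutes with $\Pi$. This lift is unique, because the centralizer of $\Pi$ in the deck group is trivial. It fixes $\Lambda$ pointwise.

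Let $F$ be as in Lemma~\ref{lemma:lift}. Then $F\tilde gF^{-1}$ is also a lift of $g|_\Sigma$ that commutes with $\Pi$, so it equals $\tilde g$. Theorem~\ref{thm:FH} therefore applies to the group generated by $F$ and all the $\tilde g$. It yields a point $x\in\Sigma$ that is fixed by $\psi(B_5)$.

The derivative at $x$ preserves the plane $T_x\Sigma$ and its symplectic orthogonal complement. By Lemma~\ref{lemma:gl2}, $\psi(N)$ acts trivially on both planes. As $\psi$ and $\rho$ agree on $N$, this contradicts Corollary~\ref{cor:nofixed}.
\end{proof}

\section{Summary of results}

We first collect the cases in which earlier work provides a section.

\begin{prop}\label{prop:sections}
The projection $\pi$ has a section if $k\leq4$, and also if $(k,c)=(5,1/3)$.
\end{prop}
\begin{proof}
Let $k\leq4$. The homologically trivial symplectomorphisms form a connected group~\cite{Gr,LLW15}. So $\G(X_k,\om_c)$ embeds in the finite group $W$ of isometries of $H^2(X_k;\Z)$ that fix $c_1$ and $[\om_c]$. The group $W$ lifts to a group of automorphisms of the del Pezzo surface $X_k$~\cite[Chapter~8]{Do}, on which $[\om_c]$ is a K\"ahler class. Averaging a K\"ahler form in this class gives a section, by the uniqueness theorem of~\cite{McD}.

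The monotone $X_5$ is the space of conjugacy classes of $\mathrm{SU}(2)$ representations of the five-punctured sphere with traceless peripheral holonomy, see~\cite[Example~1.13]{Se} and~\cite{DS}. The group
\[\Gamma=(\Z/2)^4\rtimes\Mod(S^2,5)\]
acts on this space by symplectomorphisms. It suffices to see that the induced map $j:\Gamma\to\G=\G(X_5,\om_{1/3})$ is an isomorphism.

Let $P$ be the pure mapping class group of the five-punctured sphere, which has index $1920$ in $\Gamma$. Seidel~\cite{Se} shows that $j$ is injective on $P$. The kernel of $j$ is thus a finite normal subgroup, so it lies in $(\Z/2)^4$. This group acts faithfully on homology, hence $j$ is injective.

By Evans~\cite{Ev}, the homologically trivial classes form a subgroup $P'\cong P$ of $\G$. Its index is at most $|W(D_5)|=1920$. Put $P_0=P\cap j^{-1}(P')$. An injection of a finite index subgroup of $\Mod(S^2,5)$ into $\Mod(S^2,5)$ is induced by a homeomorphism~\cite{BM}, so $[P':j(P_0)]=[P:P_0]$. It follows that $[\G:j(P_0)]\leq[\Gamma:P_0]$, and $j$ is onto.
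\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
The first statement follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:sections}. Up to scale, a closed monotone symplectic $4$-manifold is either $(X_k,\om_{1/3})$ with $k\leq8$, or the monotone $S^2\times S^2$~\cite{OO}. For the latter, $\G=\Z/2$ is realized by the exchange of the factors~\cite{Gr}.
\end{proof}

The outcome is displayed in Table~\ref{table:summary}.

\begin{table}[ht]
\begin{tabular}{|l|l|l|l|}
\hline
Blow-ups & Capacity & Section & Obstruction\\
\hline\hline
$k\leq4$ & any & yes & \\
\hline
$k\geq5$ & $c\neq1/3$ & no & an invariant exceptional sphere\\
\hline
$k=5$ & $c=1/3$ & yes & \\
\hline
$k=6$ & $c=1/3$ & undecided & \\
\hline
$k=7$ & $c=1/3$ & no & the fixed surface of an involution\\
\hline
$k=8$ & $c=1/3$ & no & the isolated fixed point of an involution\\
\hline
\end{tabular}
\medskip
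\caption{Sections of $\Symp(X_k,\om_c)\to\G(X_k,\om_c)$ for $kc<3$}\label{table:summary}
\end{table}

\subsection{Discussion on remaining cases}\label{section:remaining}
The two cases left open resist our method for different reasons.
\begin{enumerate}
\item For the monotone cubic surface, the Weyl group $W(E_6)$ has trivial center. There is no analogue of the Geiser and Bertini involutions, and we know of no element of finite order whose centralizer contains a suitable image of $B_5$.
\item When $kc\geq3$, the theorem of~\cite{LLW22} used in Lemma~\ref{lemma:symmetric} does not apply. Lemma~\ref{lemma:tetrahedral} remains valid. It rules out a section whenever $\G(X_k,\om_c)$ contains a copy of the alternating group on four letters that fixes an exceptional class of minimal area.
\end{enumerate}

\end{document}
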